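\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\g{{\mathfrak g}}
\def\vp{\varphi}
\def\la{\lambda}
\def\ga{\gamma}
\def\om{\omega}
\def\vt{\vartheta}
\def\pa{\partial}
\def\zbar{\bar z}
\def\wt{\widetilde}
\def\ov{\overline}
\def\ii{\mathrm{i}}
\def\CP{{\mathbb C}P}
\def\TT{\mathsf T}
\def\HH{\mathsf H}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{Monodromy and the rigidity of harmonic maps}
\author{Claude}
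\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a harmonic map from a compact Riemann surface to an irreducible symmetric space of compact type is determined by its energy density, up to congruence and the associated family, provided that its monodromy is dense and has no symmetries other than those of the map. Neither condition can be dropped. The proof identifies Calabi's diastasis with the logarithm of a Toeplitz determinant, and evaluates it on elements of the monodromy group which tend to the identity. As an application, every compact minimal surface of genus at least two in $\CP^2$ which is not superminimal is determined, in the same sense, by its induced metric alone.
\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

\subsection{Results}
A smooth map $\vp$ from a Riemann surface to a Riemannian manifold is \emph{harmonic} if it is stationary for the integral of its \emph{energy density} $e(\vp)=\frac12|d\vp|^2\,\mathrm{vol}$. This $2$-form depends only on the conformal structure of the domain. A conformal immersion is harmonic exactly when it is minimal, and then knowing $e(\vp)$ is the same as knowing the induced metric.

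It is a classical problem to decide how far a minimal surface is determined by its metric. By a theorem of H.~A.~Schwarz, isometric minimal surfaces in $\R^3$ lie in the same associated family. The same holds in $S^3$ \cite{lawson}, where a compact surface has only finitely many isometric minimal immersions \cite{ramanathan}. E.~Calabi \cite{calabi} proved that holomorphic curves in $\CP^n$ are determined by their metrics; see \cite{barbosa,chi-mo} for superminimal surfaces. For other surfaces of higher codimension, the congruence theorems known to us assume more than the metric: the normal curvature in $S^4$ \cite{vlachos}, isotropy \cite{dajczer-vlachos}, or the K\"ahler angle in $\CP^2$ \cite{EGT} together with further invariants in $\CP^n$ \cite{bolton-woodward}.

For general symmetric spaces, questions about the metric have mostly been studied for maps of \emph{finite uniton number}, as in the work of R.~Pacheco and J.~C.~Wood \cite{PW} on constant curvature. On a compact surface, these are the maps whose extended solution has trivial monodromy. We treat the opposite case, \emph{full monodromy}, in which the monodromy is irreducible in the adjoint representation. This can occur only in genus at least two, where no explicit description of the maps is available.

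(i) We prove that \emph{the energy density of a harmonic map of full monodromy determines the monodromy, up to a rotation of the spectral parameter. If every symmetry of the monodromy comes from the map, then the energy density determines the map, up to congruence and finitely many members of its associated family} (Theorem \ref{th:main}). The target may be any irreducible symmetric space of compact type.

(ii) We give tests for both hypotheses (Proposition \ref{prop:tests}). In particular, for targets other than groups, \emph{every non-conformal harmonic map of full monodromy is rigid in this sense} (Corollary \ref{cor:nonconformal}). We give examples of such maps, and examples showing that neither hypothesis can be dropped.

(iii) In $\CP^2$ no assumption on the monodromy is needed: \emph{a compact minimal surface of genus at least two which is not superminimal is determined by its metric, up to congruence and finitely many associates} (Theorem \ref{th:CP2}). For these surfaces, this removes the K\"ahler angle from the congruence theorem of \cite{EGT}. Our method says nothing about tori or superminimal surfaces.

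The proof starts from G.~Segal's holomorphic curve in a Hilbert space Grassmannian \cite{segal} and from Calabi's diastasis \cite{calabi}. For $2$-spheres, Segal's model was combined with Calabi's rigidity theorem by Pacheco and M.~U.~Rehman \cite{PR}. The use of monodromy goes back to N.~Hitchin \cite{hitchin}; see S.~Heller \cite{heller} for higher genus surfaces in $S^3$. Our main new step is to extract information at single values of the spectral parameter from the diastasis, by means of the almost laws of A.~Thom \cite{thom}.

\subsection{Background}
\emph{From now on, $M$ is a compact connected Riemann surface}, with universal cover $\wt M$, deck group $\Gamma$ and base point $o\in\wt M$. Let $G$ be a compact connected simple Lie group with trivial centre, with Lie algebra $\g$ of dimension $n$. The adjoint representation on $\g^{\C}=\C^n$ is irreducible, and we use it to write $G\subset\Aut\g\subset\mathrm O(n)\subset\U(n)$ and $\g\subset\mathfrak u(n)$. Automorphisms then act on $\g^\C$ by $\vt\cdot X=\vt X\vt^{-1}$.

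For a harmonic map $\vp:M\to G$, put $\frac12\vp^{-1}d\vp=A^\vp_zdz+A^\vp_{\zbar}d\zbar$. Then $e(\vp)$ is a fixed multiple of $|A^\vp_z|^2\,\ii\,dz\wedge d\zbar$. By \cite{uhlenbeck}, the connections
$$
\nabla^\vp_\la=d+\alpha_\la,\qquad \alpha_\la=(1-\la^{-1})A^\vp_zdz+(1-\la)A^\vp_{\zbar}d\zbar\qquad(\la\in\C^*)
$$
are flat. The \emph{extended solution} $\Phi_\la$ is defined on $\wt M$ by $\Phi_\la^{-1}d\Phi_\la=\alpha_\la$ and $\Phi_\la(o)=I$. It is real analytic, holomorphic in $\la$, and $G$-valued for $\la=e^{\ii\theta}\in S^1$. We write $\Psi_\la$ for the extended solution of a second map $\psi$.

The \emph{associates} of $\vp$ are the harmonic maps $\vp^u=\Phi_{-u}\Phi_u^{-1}:\wt M\to G$, for $u\in S^1$. They have extended solutions $\Phi^u_\la=\Phi_{u\la}\Phi_u^{-1}$, and
\begin{equation}\label{associate}
A_z^{\vp^u}=u^{-1}\,\Phi_u\cdot A^\vp_z ,
\end{equation}
so they all have the same energy density. We call $\vp$ and $\psi$ \emph{congruent} if $A^\psi_z=\vt\cdot A^\vp_z$ for a constant $\vt\in\Aut\g$. Equivalently, $\psi=a\,\vt\vp\vt^{-1}$ with $a\in G$ constant.

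\subsection{Monodromy and the uniton number}\label{subsec:monodromy}
The \emph{monodromy} of $\vp$ is the family of representations $\rho_\la=\rho^\vp_\la$ of $\Gamma$ defined by $\Phi_\la(\ga x)=\rho_\la(\ga)\Phi_\la(x)$. We denote the character of $\rho_\la$ by $\chi^\vp(\la)$. The representations $\rho_{\pm1}$ are trivial. If $\rho_{\pm u}$ are trivial, then $\vp^u$ is defined on $M$ and has monodromy $\rho_{u\la}$.

The map $\vp$ has finite uniton number exactly when all $\rho_\la$ are trivial \cite{uhlenbeck,ohnita-valli}. We shall need the following local test \cite[Theorem 3.6, Corollaries 4.2 and 4.3]{APW}, on which \cite{PW} is based.

\begin{proposition}\label{criterion}
On any coordinate domain, let $T_\vp=\pa_z+(1-\la^{-1})A^\vp_z$, and let $d_i(\vp)$ be the degree of $T_\vp^i$ in $\la^{-1}$. Then $\vp$ has finite uniton number if and only if the sequence $d_i(\vp)$ is bounded.
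\end{proposition}

We say that $\vp$ has \emph{full monodromy} if $\rho_\la$ is irreducible on $\C^n$ for some $\la\in S^1$. The \emph{symmetries of the monodromy} form the group
$$
\Omega(\vp)=\{\om\in S^1:\chi^\vp(\om\la)=\chi^\vp(\la)\text{ for all }\la\}.
$$
For $\om\in\Omega(\vp)$, the map $\vp^\om$ is defined on $M$. We call $\om$ a \emph{hidden symmetry} if $\vp^\om$ is not congruent to $\vp$. These notions do not change when $\vp$ is replaced by $\vp^u$ with $\rho_{\pm u}$ trivial.

\begin{lemma}\label{lem:generic}
{\rm (i)} Let $\vp$ have full monodromy. Then $\rho_\la$ is irreducible off a discrete subset of $\C^*$, and has dense image in $G$ for all but countably many $\la\in S^1$. It is trivial for only finitely many $\la\in S^1$, so $\Omega(\vp)$ is finite.

{\rm (ii)} Let $r,\wt r:\Gamma\to G$ have the same character, and let $r$ have dense image. Then $\wt r=\vt r\vt^{-1}$ for a unique $\vt\in\Aut\g$.
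\end{lemma}

\begin{proof}
(i) By Burnside's theorem, irreducibility means that one of a family of determinants, holomorphic in $\la$, is non-zero. This gives the first claim. Since $\rho_1$ is trivial, some function $\tr\rho_\la(\ga)$ is non-constant. It equals $n$ at finitely many points of $S^1$, and takes algebraic values at countably many. So, off a countable set, $\rho_\la$ is irreducible with infinite image. The Lie algebra of the closure of that image is a non-zero invariant subspace of $\g$, hence equals $\g$.

(ii) An equivalence from $r$ to $\wt r$ conjugates $G$ into itself, and so induces an automorphism $\vt$. Uniqueness follows from Schur's lemma.
\end{proof}

An automorphism which fixes all values of $A^\vp_z$ commutes with $\Phi_\la$, and so with the monodromy. Hence:
\begin{equation}\label{centralizer}
\text{\emph{if $\vp$ has full monodromy, only the identity of $\Aut\g$ fixes $A^\vp_z$.}}
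\end{equation}

\subsection{Maps into a symmetric space}\label{subsec:symmetric}
Up to scale, an irreducible symmetric space of compact type is a finite cover either of a group $G$ as above, or of the $G$-conjugacy class $N$ of an involution $\sigma\in\Aut\g$. It suffices to consider $G$ and $N$; for a covering space, congruence is understood after projection.

The Cartan embedding $N\ni s\mapsto\sigma s\in G$ is totally geodesic, so harmonic maps $s:M\to N$ may be regarded as harmonic maps $\vp=\sigma s$ into $G$. Since $s$ anticommutes with $A^\vp_z$, we have $\Phi_{-\la}=s(o)\Phi_\la s$. It follows that $\vp^u$ is a translate of the $N$-valued map $\Phi_us\Phi_u^{-1}$, and that \emph{$-1$ is a symmetry which is not hidden}.

For such maps, congruence has its usual meaning. Indeed, let $\wt s=a\,\vt s\vt^{-1}$ be $N$-valued with full monodromy. For maps into involutions, the left and right Maurer--Cartan forms differ only in sign, so $a$ fixes those of $\wt s$. By \eqref{centralizer}, $a=I$. Thus $s$ and $\wt s$ differ by an isometry of $N$.

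\section{Determinants, monodromy, and rigidity}

\subsection{An intrinsic determinant}
Let $\mathcal H_+\subset L^2(S^1,\C^n)$ be the Hardy space and $\mathcal H_-$ its orthogonal complement. For a $C^1$ loop $g$ of matrices, multiplication by $g$ on $\mathcal H_+$ has components $\TT(g):\mathcal H_+\to\mathcal H_+$ and $\HH(g):\mathcal H_+\to\mathcal H_-$. The second is Hilbert--Schmidt, with norm
$$
\|\HH(g)\|^2=\sum_{j>0}j\,|\hat g(-j)|^2 .
$$
For unitary $g$, set $\tau(g)=\det(\TT(g)^*\TT(g))=\det(I-\HH(g)^*\HH(g))$. This is a real analytic function of $g$, and
\begin{equation}\label{taylor}
-\log\tau(e^X)=\|\HH(X)\|^2+O(\|X\|_{C^1}^3).
\end{equation}

\begin{proposition}\label{prop:tau}
The function $\tau_\vp(x,y)=\tau\bigl(\Phi(y)^{-1}\Phi(x)\bigr)$ on $\wt M\times\wt M$ depends only on $e(\vp)$.
\end{proposition}

\begin{proof}
By analyticity, we may work near $(o,o)$. Write $\TT_x,\HH_x$ for the operators of the loop $\Phi(x)$, and put $Z_x=\HH_x\TT_x^{-1}$. Multiplication by $B=(1-\la)A^\vp_{\zbar}$ preserves $\mathcal H_+$, so $\pa_{\zbar}\TT_x=\TT_xB$ and $\pa_{\zbar}\HH_x=\HH_xB$. Hence $Z_x$ is holomorphic in $x$. The function $k(x,y)=\det(I+Z_y^*Z_x)$ is therefore holomorphic in $x$ and antiholomorphic in $y$, and $k(x,o)=k(o,y)=1$.

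We have $\TT(\Phi(y)^{-1}\Phi(x))=\TT_y^*(I+Z_y^*Z_x)\TT_x$. Taking $x=y$ gives $\TT_x\TT_x^*=(I+Z_x^*Z_x)^{-1}$, and so
$$
\tau_\vp(x,y)=\frac{|k(x,y)|^2}{k(x,x)\,k(y,y)} .
$$
Comparing the terms of second order in $x-y$ with \eqref{taylor}, we obtain $\pa_z\pa_{\zbar}\log k(x,x)=|A^\vp_z|^2$. The power series of $\log k$ at $(o,o)$ has only mixed terms, so this equation determines it.
\end{proof}

In other words, $-\log\tau_\vp$ is a multiple of Calabi's diastasis of $e(\vp)$. We shall use two consequences.

\begin{lemma}\label{lem:variation}
Let $e(\vp)=e(\psi)$. Suppose that $\rho^\vp_\la(\ga)=e^{X(\la)}$ and $\rho^\psi_\la(\ga)=e^{\wt X(\la)}$ on $S^1$, where $\delta=\|X\|_{C^1}+\|\wt X\|_{C^1}$ is small. Then, for each $y\in\wt M$,
\begin{gather}
\|\HH(X)\|^2-\|\HH(\wt X)\|^2=O(\delta^3),\label{norms}\\
\int_0^{2\pi}\Bigl\{\tr\bigl(A_z^{\vp^\la}(y)X(\la)\bigr)-\tr\bigl(A_z^{\psi^\la}(y)\wt X(\la)\bigr)\Bigr\}\,d\theta=O(\delta^2),\label{linear}
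\end{gather}
with constants independent of $\ga$.
\end{lemma}

\begin{proof}
The first equation follows from $\tau_\vp(\ga o,o)=\tau_\psi(\ga o,o)$ and \eqref{taylor}.

For the second, note that $\tau_\vp(\ga x,y)=\tau(\Phi(y)^{-1}e^X\Phi(x))$. Put $\zeta=z(x)-z(y)$ and $V=\Phi(y)^{-1}\cdot X$. By \eqref{taylor}, the Taylor series of $-\log\tau_\vp(\ga x,y)$ in $(\zeta,X)$ begins with
$$
|\hat V(-1)-\zeta A^\vp_z(y)|^2+\sum_{j>1}j|\hat V(-j)|^2 .
$$
Since $\hat V(-1)^*=-\hat V(1)$, its $\zeta$-derivative at $\zeta=0$ is $\tr(A^\vp_z(y)\hat V(1))+O(\delta^2)$. By \eqref{associate}, this trace is the mean of $\tr(A_z^{\vp^\la}(y)X(\la))$ over $S^1$. Now do the same for $\psi$ and apply Proposition \ref{prop:tau}.
\end{proof}

\subsection{Coincidences of monodromy}
In this subsection we show that two monodromies can agree along an arc only through a linear change of $\theta$. The energy density is not used.

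A homomorphism $C$ from $\rho^\vp_\la$ to $\rho^\psi_\mu$ corresponds to a parallel homomorphism $\Xi=\Psi_\mu^{-1}C\Phi_\la$ from $\nabla^\vp_\la$ to $\nabla^\psi_\mu$, that is, to a solution $\Xi:M\to\End\C^n$ of
\begin{equation}\label{system}
\begin{aligned}
\pa_{\zbar}\Xi+(1-\mu)A^\psi_{\zbar}\,\Xi-(1-\la)\,\Xi A^\vp_{\zbar}&=0,\\
\pa_z\Xi+(1-\mu^{-1})A^\psi_z\,\Xi-(1-\la^{-1})\,\Xi A^\vp_z&=0.
\end{aligned}
\end{equation}
The function $\det\Xi$ is constant on $M$; when it is non-zero we call $\Xi$ a \emph{gauge transformation}. Multiplying the second equation by $\la\mu$ extends the system to $(\la,\mu)\in U_0=\C^2$. Dividing the first by $\la\mu$ extends it to $U_\infty=(\CP^1\setminus\{0\})^2$. In each case one equation stays elliptic, so the following standard fact applies.

\begin{lemma}\label{lem:families}
Let $P_w$ be a pair of operators of order at most one on a vector bundle over $M$, polynomial in $w\in\C^m$, one of which is elliptic of order one for all $w$. Then each set $\{w:\dim\ker P_w\geq j\}$ is analytic. If $w(t)$ is a germ of holomorphic curve along which $\ker P_w\neq0$, there is a holomorphic family of smooth sections $\Xi(t)\in\ker P_{w(t)}$ with $\Xi(0)\neq0$.
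\end{lemma}

\begin{proof}
On the Sobolev space $H^1$, the operator $P_{w_0}$ has finite-dimensional kernel $K$ and closed range $R$. For $w$ near $w_0$, the component $K^\perp\to R$ of $P_w$ is invertible. Eliminating $K^\perp$ identifies $\ker P_w$ with the kernel of a holomorphic family of maps $K\to R^\perp$. The assertions now follow by taking minors, Cramer's rule and elliptic regularity.
\end{proof}

\begin{lemma}\label{lem:polynomial}
If $\vp$ has full monodromy and $\chi^\vp=\chi^\psi$, then there is a polynomial $\Xi_\la$ in $\la$ which is a gauge transformation from $\nabla^\vp_\la$ to $\nabla^\psi_\la$ for all but finitely many $\la$.
\end{lemma}

\begin{proof}
For uncountably many $\la\in S^1$, the solutions of \eqref{system} with $\mu=\la$ form a line. By Lemma \ref{lem:families}, these lines extend to a holomorphic line subbundle of $\CP^1\times H^1$. A meromorphic section of it is a rational function of $\la$, and we clear its denominator.
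\end{proof}

The points $(0,\infty)$ and $(\infty,0)$ lie in neither $U_0$ nor $U_\infty$. To deal with them we use the classical asymptotic theory of a system $t^a\pa_zY=B(z,t)Y$, with $B$ holomorphic for $z$ in a disc and $t$ near $0$; see \cite[Chapter VII]{wasow1} and \cite[Chapter II]{wasow2}. \emph{For $z_0$ outside a closed countable set of turning points, there is a diagonal matrix $Q(z,t)$, a finite sum of negative rational powers of $t$ whose coefficients are holomorphic near $z_0$ and vanish there, with the following properties. The system is equivalent to $\pa_zY=(\pa_zQ)Y$ by an invertible formal Laurent series in a root of $t$. As $t\to0$ along any given ray, it has a fundamental solution $Ze^Q$ near $z_0$ with $Z^{\pm1}$ bounded by a power of $|t|$.}

The next proof is suggested by the interpretation of such asymptotics as harmonic maps into buildings \cite{KNPS}.

\begin{lemma}\label{lem:reversal}
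Suppose that $\vp$ does not have finite uniton number. Let $\la(t)$ have a zero, and $\mu(t)$ a pole, at $t=0$. Then $\rho^\vp_{\la(t)}$ and $\rho^\psi_{\mu(t)}$ cannot be equivalent for all but countably many small $t$.
\end{lemma}

\begin{proof}
Suppose that there are gauge transformations $\Xi_t$ for these $t$. The $(0,1)$-part of $\nabla^\vp_{\la(t)}$ and the $(1,0)$-part of $\nabla^\psi_{\mu(t)}$ are regular at $t=0$. On small discs, choose frames killed by them, holomorphic in $t$ near $0$. In these frames the parallel sections solve systems of the above type, in the variables $z$ and $\zbar$ respectively. If $Y,\wt Y$ are fundamental solutions, then
$$
\Xi_t=\wt Y(\zbar,t)\,C_t\,Y(z,t)^{-1}
$$
with $C_t$ constant.

Let $M_0$ be the complement in $M$ of the turning points of both systems; it is open and connected. Let $Q,\wt Q$ be the corresponding exponents. The order of the pole of $T_\vp^i$ at $t=0$ is $i\deg Q+O(1)$, where $\deg$ is the degree in $t^{-1}$. Hence $\deg Q$ is constant on $M_0$, and it is positive by Proposition \ref{criterion}. Likewise $\deg\wt Q$ is constant. Let $s>0$ be the larger degree. Denote the coefficients of $t^{-s}$ in $Q$ and $\wt Q$ by $q_i$ and $\wt q_j$. The $q_i$ are holomorphic, the $\wt q_j$ are antiholomorphic, and they are not all constant.

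Fix a ray $\arg t=\beta$ and a point $x_0\in M_0$. For $1\leq k\leq n$, put
$$
u_{k,t}(x)=|t|^s\log\frac{\|\wedge^k\Xi_t(x)\|}{\|\wedge^k\Xi_t(x_0)\|}.
$$
Near each point of $M_0$ we can take $Y=Ze^Q$ and $\wt Y=\wt Ze^{\wt Q}$. This gives
\begin{equation}\label{max}
u_{k,t}=\max_{|I|=|J|=k}\bigl(h_{IJ}+c_{IJ}(t)\bigr)+o(1),
\end{equation}
where the constants $c_{IJ}(t)\in[-\infty,\infty)$ come from the minors of $C_t$, and
$$
h_{IJ}=\operatorname{Re}\,e^{-\ii s\beta}\Bigl(\sum_{j\in J}\wt q_j-\sum_{i\in I}q_i\Bigr)
$$
is harmonic. As $M_0$ is connected, the $u_{k,t}$ are locally uniformly bounded. Along a sequence $t\to0$, the constants converge on each member of a countable cover, and $u_{k,t}$ tends to a subharmonic function $u_k$ on $M_0$.

Around a turning point $z=0$, choose a circle $|z|=\epsilon$ in $M_0$. The matrix $\wedge^k(\wt Y(w,t)C_tY(z,t)^{-1})$ is holomorphic in $(z,w)$, so it is bounded on the bidisc by its values on $|z|=|w|=\epsilon$. These differ from $\wedge^k\Xi_t(z)$ by parallel transport along the circle, which has norm at most $\exp(C|t|^{-s})$. Thus $u_k$ is locally bounded above on $M$. A closed countable set is removable for such subharmonic functions, so $u_k$ is constant.

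At $x_0$, apply Gaussian elimination to $C_t$, always pivoting on an entry of largest modulus. This orders the rows and columns so that, for every $k$, the leading $k\times k$ minor is comparable with $\|\wedge^kC_t\|$, with constants depending only on $n$. Pass to a subsequence on which the ordering is fixed. We obtain nested sets $I_k$ and $J_k$ which realize the maximum in the limit of \eqref{max} at $x_0$. Since $u_k$ is constant, $h_{I_kJ_k}$ has a local maximum at $x_0$, and so is constant.

Taking differences in $k$, we find a permutation $\pi$ such that all the functions $\operatorname{Re}\,e^{-\ii s\beta}(\wt q_{\pi(i)}-q_i)$ are constant. One permutation must serve for two rays whose factors $e^{-\ii s\beta}$ are independent over $\R$. Then each $\wt q_{\pi(i)}-q_i$ is constant, so all $q_i$ and $\wt q_j$ are constant, a contradiction.
\end{proof}

\begin{proposition}\label{prop:coincidence}
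Let $\vp,\psi:M\to G$ be harmonic, with $\vp$ of full monodromy. The following holds for all but countably many $\la_0\in S^1$. If $\mu_0\in S^1$ and $\chi^\psi(\mu_0)=\chi^\vp(\la_0)$, then $\psi$ has full monodromy and
\begin{equation}\label{line}
\chi^\psi(\mu_0e^{\ii w\theta})=\chi^\vp(\la_0e^{\ii\theta})\quad(\theta\in\R),\qquad\text{where } w=|\Omega(\vp)|/|\Omega(\psi)|.
\end{equation}
In particular, the set of such $\mu_0$ is empty or is a coset of $\Omega(\psi)$.
\end{proposition}

\begin{proof}
Let $S\subset\C^*\times\C^*$ be the analytic set on which \eqref{system} has a non-zero solution. It is a proper subset, since it omits $(\la,1)$ when $\rho^\vp_\la$ is irreducible. Discard those $\la_0$ for which $\rho^\vp_{\la_0}$ is reducible, and the first coordinates of the isolated points of $S$. Then $\psi$ has full monodromy, and $(\la_0,\mu_0)$ lies on an irreducible curve $\mathcal C\subset S$.

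Wherever $\rho^\vp_\la$ is irreducible, a non-zero solution of \eqref{system} is invertible. So $\chi^\vp(\la)=\chi^\psi(\mu)$ on $\mathcal C$, and therefore neither coordinate is constant on $\mathcal C$. By Lemma \ref{lem:families}, the closure of $\mathcal C$ in $U_0\cup U_\infty$ is analytic. By the Remmert--Stein theorem, so is its closure in $\CP^1\times\CP^1$. Let $\widehat{\mathcal C}$ be the normalization of this compact curve. Lemma \ref{lem:reversal}, applied also with $\vp$ and $\psi$ interchanged, shows that $\widehat{\mathcal C}$ lies over $U_0\cup U_\infty$.

Near any $P\in\widehat{\mathcal C}$, Lemma \ref{lem:families} now gives a holomorphic family $\Xi(t)$ with meromorphic inverse, and $T_\psi^i=\Xi T_\vp^i\Xi^{-1}$. Let $a,b\geq0$ be the orders of the poles of $\la^{-1},\mu^{-1}$ at $P$. Comparing the poles of these operators, we see that
$$
a\,d_i(\vp)-b\,d_i(\psi)
$$
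is bounded in $i$. Both sequences $d_i$ are unbounded, by Proposition \ref{criterion}. Hence $b=wa$ for a rational $w>0$ independent of $P$. The complex conjugate operators give the same relation between the poles of $\la$ and $\mu$.

Write $w=p/q$ in lowest terms. Then $\mu^q/\la^p$ has no zeros or poles on $\widehat{\mathcal C}$, so $\mathcal C$ is the irreducible curve $(\mu/\mu_0)^q=(\la/\la_0)^p$. This gives the identity in \eqref{line}. Comparing the periods of its two sides gives the value of $w$.
\end{proof}

\subsection{Small elements of the monodromy group}
We come to the main step. It uses the following theorem of Thom \cite[Corollary 1.2]{thom}: \emph{for each $n$ and $\epsilon>0$ there is a non-trivial word $W$ in two letters such that $\|W(g,h)-I\|\leq\epsilon$ for all $g,h\in\U(n)$.}

\begin{proposition}\label{prop:key}
Let $\vp$ have full monodromy, and let $e(\psi)=e(\vp)$. Then there is a $u\in S^1$ such that $\chi^\psi(\la)=\chi^\vp(u\la)$ for all $\la$. If $\chi^\psi=\chi^\vp$, then for uncountably many $\la\in S^1$,
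\begin{equation}\label{balance}
\sum_{\om\in\Omega(\vp)}\Xi_\om^{-1}\cdot A_z^{\vp^\om}=\sum_{\om\in\Omega(\vp)}\wt\Xi_\om^{-1}\cdot A_z^{\psi^\om},
\end{equation}
where $\Xi_\om,\wt\Xi_\om:M\to\Aut\g$ are the unique such gauge transformations from $\nabla^\vp_\la$ to $\nabla^{\vp^\om}_\la$ and $\nabla^{\psi^\om}_\la$.
\end{proposition}

\begin{proof}
\emph{Step 1: a sequence tending to the identity.}
Choose $\la_*\in S^1$ such that $r_*=\rho^\vp_{\la_*}$ has dense image. This image contains a free group of rank two \cite{tits}. So, by Thom's theorem, for each $\epsilon>0$ there is an $a\in\Gamma$ with $r_*(a)\neq I$ and $\|r(a)-I\|\leq\epsilon$ for \emph{every} homomorphism $r:\Gamma\to G$. Call such an element \emph{$\epsilon$-small}.

Take $n\epsilon^2\leq\frac12$. Since $r_*$ is irreducible, there are conjugates $a_1,\dots,a_n$ of $a$ such that the $r_*(a_i)$ have no common non-zero fixed vector in $\g$. For any $r$, the operator
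$$
L(r)=\sum_i\bigl(2-r(a_i)-r(a_i)^{-1}\bigr)=\sum_i(r(a_i)-I)^*(r(a_i)-I)
$$
on $\g$ is symmetric with spectrum in $[0,\frac12]$, and $L(r_*)$ is invertible. Let $b_0$ be $\delta$-small, and define
$$
b_{m+1}=\prod_i(b_ma_ib_m^{-1}a_i^{-1})(b_ma_i^{-1}b_m^{-1}a_i),\qquad X_m(r)=\log r(b_m).
$$
Then $X_{m+1}$ is a fixed smooth function of $X_m$ and the $r(a_i)$, and
\begin{equation}\label{recursion}
X_{m+1}=LX_m+R_m,\qquad |R_m|\leq C|X_m|^2 .
\end{equation}
If $\delta$ is small enough, this function has derivative of norm at most $\frac34$ in $X_m$, on a ball about $0$ containing all $X_0(r)$. Moreover $|X_{m+1}(r_*)|\geq c|X_m(r_*)|>0$ for a constant $c>0$.

\emph{Step 2: its rate of decay.}
Consider the loops $X^\vp_m(\la)=X_m(\rho^\vp_\la)$ and $X^\psi_m(\la)=X_m(\rho^\psi_\la)$. Differentiating the recursion and using induction on $j$, we get
$$
\|\pa_\theta^jX^\vp_{m+1}\|_\infty\leq\tfrac34\|\pa_\theta^jX^\vp_m\|_\infty+C_j .
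$$
So the $X^\vp_m$ are bounded in every $C^j$. By interpolation, the rate $\limsup\|X^\vp_m\|^{1/m}$ is the same in the $L^2$, $C^0$ and $C^1$ norms. It is also the rate of $\|\HH(X^\vp_m)\|$, because this seminorm controls the $L^2$ distance to the constants and $X^\vp_m(1)=0$. The same is true for $\psi$.

Let $\kappa$ be the larger of the two rates. Step 1 gives $0<\kappa<1$, and then \eqref{norms} shows that \emph{both rates equal $\kappa$}. Fix $\kappa^2<\kappa_0<\kappa_1<\kappa$. The squared $C^1$ norms of both sequences are $O(\kappa_0^m)$.

Let $r$ be any $\rho^\vp_\la$ or $\rho^\psi_\la$ with $\la\in S^1$, and let $\Pi_s$ be the orthogonal projection onto $\ker(L(r)-s)$. For $s>\kappa_1$ put, as in Koenigs' linearization,
$$
Y_s(r)=\lim_{m\to\infty}s^{-m}\Pi_sX_m(r)=\Pi_s\Bigl(X_0+\sum_{j\geq0}s^{-j-1}R_j\Bigr).
$$
Clearly $Y_s(\vt r\vt^{-1})=\vt\cdot Y_s(r)$. Solving \eqref{recursion} in each eigenspace gives, uniformly in $r$,
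\begin{equation}\label{expansion}
X_m(r)=\sum_{s>\kappa_1}s^mY_s(r)+O(\kappa_1^m).
\end{equation}
Since $X^\vp_m$ has rate $\kappa>\kappa_1$ in $L^2$, some $Y_s(\rho^\vp_\la)$ is non-zero for all $\la$ in a set of positive measure.

\emph{Step 3: localization in $\la$.}
By Rellich's theorem, the eigenvalues of $L(\rho^\vp_\la)$ and $L(\rho^\psi_\la)$ are given by finitely many analytic functions $f$ of $\theta\in[0,2\pi]$. They vanish at $\theta=0$, so the non-zero ones are non-constant. Discard the finitely many $s$ which are critical values, or values at which two different branches meet. For the other $s>\kappa_1$, put
$$
F^\vp(s,y)=\sum_\nu\frac{\tr\bigl(A_z^{\vp^\nu}(y)\,Y_s(\rho^\vp_\nu)\bigr)}{|\dot f(\nu)|}.
$$
Here $\nu$ runs over the finitely many points of $S^1$ at which $s$ is an eigenvalue, and $\dot f(\nu)$ is the $\theta$-derivative of the branch through it. Define $F^\psi$ in the same way.

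Substitute \eqref{expansion} in \eqref{linear}, and change the variable from $\theta$ to $s$. We find that $F^\vp-F^\psi$ is integrable in $s$, and
$$
\int_{\kappa_1}^{1/2}s^m\,(F^\vp-F^\psi)(s,y)\,ds=O(\kappa_1^m).
$$
The Cauchy transform of this density therefore extends holomorphically to the exterior of the circle of radius $\kappa_1$. By Stieltjes inversion, the density vanishes almost everywhere. Using a countable dense set of points $y$, we conclude that $F^\vp(s,\cdot)=F^\psi(s,\cdot)$ for almost every $s$.

A non-constant analytic function pulls null sets back to null sets. So, for all $\la$ in a set of positive measure, there is such an $s$ with $Y=Y_s(\rho^\vp_\la)\neq0$. After removing countably many $\la$, we may assume also that $\rho^\vp_\la$ has dense image, that $\pa_\theta\chi^\vp(\la)\neq0$, and that Proposition \ref{prop:coincidence} applies at $\la$ to the pairs $(\vp,\vp)$ and $(\vp,\psi)$.

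Pull back the equation $F^\vp dz=F^\psi dz$ by $\ga^{-1}\in\Gamma$. By \eqref{associate}, this replaces each $Y_s(r)$ by $r(\ga)\cdot Y_s(r)$. We obtain a linear relation between matrix coefficients of $n$-dimensional unitary representations of $\Gamma$. The terms which belong to representations equivalent to the irreducible $\rho^\vp_\la$ must satisfy the relation by themselves.

By Proposition \ref{prop:coincidence}, these representations are the $\rho^\vp_\nu$ with $\nu\in\la\Omega(\vp)$, and the $\rho^\psi_\mu$ with $\mu$ in a set $E$ which is empty or a coset of $\Omega(\psi)$. They are conjugate to $\rho^\vp_\la$ by automorphisms $\vt_\nu$ and $\wt\vt_\mu$, so their vectors $Y_s$ are $\vt_\nu\cdot Y$ and $\wt\vt_\mu\cdot Y$. The spectrum of $L(r)$ depends only on the character of $r$, so \eqref{line} gives $|\dot f(\nu)|=|\dot f(\la)|=w|\dot f(\mu)|$. Since the vectors $\rho^\vp_\la(\ga)\cdot Y$ span $\g$, we arrive at
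\begin{equation}\label{sheets}
\sum_{\nu\in\la\Omega(\vp)}\vt_\nu^{-1}\cdot A_z^{\vp^\nu}=w\sum_{\mu\in E}\wt\vt_\mu^{-1}\cdot A_z^{\psi^\mu},
\end{equation}
where the right-hand side is zero if $E$ is empty.

\emph{Step 4: counting the terms.}
The differential of $(\pa_\theta\Phi_\nu)\Phi_\nu^{-1}$ is $2\operatorname{Re}(\ii A_z^{\vp^\nu}dz)$. Hence
$$
\pa_\theta\tr\rho^\vp_\nu(\ga)=\tr\Bigl(\rho^\vp_\nu(\ga)\int_o^{\ga o}2\operatorname{Re}(\ii A_z^{\vp^\nu}dz)\Bigr).
$$
Integrate \eqref{sheets} in this way, and take the trace against $\rho^\vp_\la(\ga)$. By \eqref{line}, every term on either side contributes $\pa_\theta\tr\rho^\vp_\la(\ga)$. This is non-zero for some $\ga$, so $|E|=|\Omega(\vp)|$. Thus $E$ is not empty and $w=1$, and \eqref{line} is the first assertion.

If $\chi^\psi=\chi^\vp$, then $E=\la\Omega(\vp)$. We have $\Xi_\om=(\Phi^\om_\la)^{-1}\vt_{\om\la}\Phi_\la$, and similarly for $\wt\Xi_\om$. Applying $\la\Phi_\la^{-1}$ to \eqref{sheets} and using \eqref{associate} gives \eqref{balance}.
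\end{proof}

\subsection{The rigidity theorem}
By \S\ref{subsec:symmetric}, the following statement covers all irreducible symmetric spaces of compact type.

\begin{theorem}\label{th:main}
Let $\vp,\psi:M\to G$ be harmonic maps from a compact Riemann surface with $e(\vp)=e(\psi)$, and suppose that $\vp$ has full monodromy. Then, for one of the finitely many $u\in S^1$ with $\rho^\vp_{\pm u}$ trivial, the following hold.
\begin{enumerate}
\item[(i)] The monodromies of $\psi$ and $\vp^u$ have the same characters, and
$$
\Psi_\la=\Xi_\la(o)\,\Phi^u_\la\,\Xi_\la^{-1}
$$
for some $\Xi_\la:M\to\End\C^n$ which is polynomial in $\la$.
\item[(ii)] If $\vp$ has no hidden symmetry, then $\psi$ is congruent to $\vp^u$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $u$ from Proposition \ref{prop:key}. Since $\rho^\psi_{\pm1}$ are trivial, so are $\rho^\vp_{\pm u}$. Replacing $\vp$ by $\vp^u$, we may assume that $\chi^\vp=\chi^\psi$. Then (i) is Lemma \ref{lem:polynomial}.

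For (ii), each $A_z^{\vp^\om}$ is the image of $A^\vp_z$ under a constant automorphism, which by uniqueness is $\Xi_\om$. So the left-hand side of \eqref{balance} is $kA^\vp_z$, where $k=|\Omega(\vp)|$. At each point of $M$, the right-hand side is a sum of $k$ vectors of length $|A^\psi_z|=|A^\vp_z|$. All of them must therefore equal $A^\vp_z$. In particular $A^\psi_z=\wt\Xi_1\cdot A^\vp_z$, and by conjugation $A^\psi_{\zbar}=\wt\Xi_1\cdot A^\vp_{\zbar}$. Now \eqref{system} shows that $\wt\Xi_1$ is constant.
\end{proof}

\section{Applications}

\subsection{Tests and examples}
Both hypotheses of Theorem \ref{th:main} can be tested without computing the monodromy. Give $M\times\g^\C$ the holomorphic structure $\pa_{\zbar}+A^\vp_{\zbar}$, for which $A^\vp_z$ is holomorphic.

\begin{proposition}\label{prop:tests}
{\rm (i)} If the scalars are the only holomorphic endomorphisms of $M\times\g^\C$ which commute with $A^\vp_z$, then $\vp$ has full monodromy.

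{\rm (ii)} If $\vp$ has full monodromy and $\tr(A^\vp_z)^d\not\equiv0$, then $\om^d=1$ for all $\om\in\Omega(\vp)$.
\end{proposition}

\begin{proof}
(i) Consider \eqref{system} for trace-free $\Xi$, with $\psi=\vp$, $\mu=\la$ and the second equation multiplied by $\la$. It has no non-zero solution at $\la=0$. By Lemma \ref{lem:families}, it has none for some $\la\in S^1$. The unitary representation $\rho_\la$ is then irreducible.

(ii) By Lemma \ref{lem:polynomial}, a polynomial $\Xi_\la$ conjugates $\la T_\vp$ to $\la T_{\vp^\om}$. On a suitable open set, row and column operations give $\Xi=UDV$. Here $U,V$ are invertible power series in $\la$ with smooth coefficients, and $D$ is a diagonal matrix of powers of $\la$. For an operator $\la\pa_z+B(\la)$, conjugation by $U$ or $V$ replaces $B(0)$ by a conjugate matrix. Conjugation by $D$ preserves the characteristic polynomial of $B(\la)$, since $D$ does not depend on $z$. So $A^\vp_z$ and $A_z^{\vp^\om}$ have the same characteristic polynomial, and we apply \eqref{associate}.
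\end{proof}

Since $\tr(A^\vp_z)^2dz^2$ is a non-zero multiple of the Hopf differential, and $-1$ is never hidden for maps into $N$, we obtain:

\begin{corollary}\label{cor:nonconformal}
Let $\vp:M\to N$ be harmonic with full monodromy. Suppose that $\vp$ is not weakly conformal or, more generally, that the integers $d$ with $\tr(A^\vp_z)^d\not\equiv0$ have greatest common divisor $2$. Then every harmonic map $M\to N$ with the same energy density is congruent to one of finitely many associates of $\vp$.
\end{corollary}

\begin{example}\label{ex:existence}
\emph{Such maps exist in every Grassmannian $G_k(\C^m)$ with $m$ prime and $0<k<m$.} Let $\Lambda\subset\PU(m)$ be the normalizer of the projective Heisenberg group $(\Z/m)^2$. It is finite. It acts irreducibly on $\mathfrak{sl}(m,\C)$, because it permutes the $m^2-1$ distinct weight lines of $(\Z/m)^2$ transitively. In particular it fixes no point of the Grassmannian.

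Let $M$ be the boundary of a thickened Cayley graph of $\Lambda$, so that $\Lambda$ acts freely on $M$. Choose an invariant conformal structure in which the edges give cylinders of modulus $\ell$. There are equivariant maps of energy $O(1/\ell)$. An equivariant energy minimizer $\vp$ is smooth and harmonic \cite{morrey}, and is not constant. For large $\ell$ it is not weakly conformal, since the monotonicity formula bounds the areas of branched minimal surfaces from below. So $\vp$ does not have finite uniton number, and $\rho_\la(\Gamma)$ is infinite for all but countably many $\la\in S^1$.

By equivariance, $\rho_\la$ extends to a representation of $\pi_1(M/\Lambda)$ whose image at $\la=1$ is $\Lambda$. The extension is therefore irreducible for all but finitely many $\la\in S^1$. It preserves the Lie algebra of the closure of $\rho_\la(\Gamma)$, so $\vp$ has full monodromy.
\end{example}

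\begin{example}
\emph{Full monodromy cannot be dropped.} Let $V^{(j)}:S^2\to\CP^j$ be the Veronese curve. The holomorphic maps $V^{(1)}\oplus V^{(1)}$ and $V^{(2)}\oplus\C$ into $G_2(\C^4)$ induce the same round metric. Each is congruent to all its associates. They are not congruent to each other, as only the first is totally geodesic.
\end{example}

\begin{example}
\emph{The absence of hidden symmetries cannot be dropped.} We use the second fundamental forms $A',A''$ and the unitons of \cite{burstall-wood,uhlenbeck}, in the notation of \cite{PW}. Adding a uniton changes the monodromy only by conjugation.

Take $\vp:M\to\CP^4$ from Example \ref{ex:existence}, and an antiholomorphic line subbundle $\beta$ of $\ker A''_{\vp^\perp}$. Then $\xi=\vp\oplus\beta:M\to G_2(\C^5)$ is harmonic with full monodromy, and $\ker A'_\xi=\beta$. For reasons of rank, $\ker A'_{\xi^\perp}$ contains a holomorphic line subbundle $\eta$. Choose a non-zero meromorphic map $f:\beta\to\eta$ which vanishes at the base point. For $v\in S^1$, the graph $\alpha_v$ of $vf$ is a uniton in $\ker A^\xi_z$. Put $s_v=\pi_{\alpha_v}-\pi_{\alpha_v}^\perp$. We obtain distinct harmonic maps $\xi_v=(\pi_\xi-\pi_\xi^\perp)s_v:M\to\PU(5)$, which have the same value at the base point and the same full monodromy $\rho_\la$.

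With $D_z=\pa_z+A^\xi_z$, direct calculation gives the orthogonal decomposition
$$
A_z^{\xi_v}=\pi_{\alpha_v}^\perp A^\xi_z+\tfrac12s_vD_zs_v .
$$
The unitary map $\pi_\xi+v\pi_\xi^\perp$ takes $\alpha_1$ to $\alpha_v$, and commutes with $D_z$ and with $A^\xi_z(A^\xi_z)^*$. So $e(\xi_v)$ is independent of $v$.

Suppose that $\xi_v$ is congruent to $(\xi_1)^u$ by an automorphism $\vt$. Then $\rho_u$ is trivial, by \eqref{associate} and \eqref{centralizer}, and $\rho_\la=\vt\rho_{u\la}\vt^{-1}$. By Lemma \ref{lem:generic}, there are only finitely many such pairs $(u,\vt)$, and each determines $v$. Thus all but finitely many $\xi_v$ are congruent to no associate of $\xi_1$.
\end{example}

\subsection{Minimal surfaces in the complex projective plane}
Let $\vp:M\to\CP^2$ be a conformal minimal immersion which is not $\pm$holomorphic. Here $G=\PU(3)$, but we now let $\nabla^\vp_\la$ act on $\C^3$. The line bundle $L_0=\vp$ and its Gauss bundles $L_1=G'(\vp)$, $L_2=G''(\vp)$ are mutually orthogonal. In the sense of \cite{burstall-wood}, they form the cyclic diagram
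$$
L_0\xrightarrow{\ e_0\ }L_1\xrightarrow{\ e_1\ }L_2\xrightarrow{\ e_2\ }L_0
$$
of holomorphic second fundamental forms; indices are taken modulo $3$. The first return map $e_2e_1e_0$ defines a holomorphic cubic differential $\mathbf c$. The surface is \emph{superminimal} if $\mathbf c=0$ or $\vp$ is $\pm$holomorphic, and then it has finite uniton number.

The metric is given by $|e_0|^2+|e_2|^2$, and the K\"ahler angle is then given by $K=|e_0|^2-|e_2|^2$. When $\mathbf c\neq0$, \emph{the metric, $K$ and $\mathbf c$ determine $\vp$ up to a unitary transformation} \cite{EGT}. The associate $\Phi_u\vp$ has data $(K,u^{-2}\mathbf c)$, and the complex conjugate $\ov\vp$ has data $(-K,-\mathbf c)$.

We have $A^\vp_z=-(e_0+e_2)$. Let $D$ be the direct sum of the connections on the $L_p$, and put $e=e_0+e_1+e_2$. Write $\la=\nu^3$ and $t=\nu^2$. Conjugation by $\operatorname{diag}(1,\nu,\nu^{-1})$ multiplies $A^\vp_z$ by $\nu$, and turns $\nabla^\vp_\la$ into
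$$
D^t=D+t^{-1}e\,dz-t\,e^*d\zbar .
$$

\begin{lemma}\label{lem:cyclic}
Let $\vp,\wt\vp$ be minimal immersions of $M$ in $\CP^2$ which are not superminimal. Suppose that, for uncountably many $t$, there is a non-zero parallel homomorphism from $D^t$ to $\wt D^t$. Then there is a holomorphic family $\Xi(t)$ of them near $t=0$, and an $s\in\Z/3$, such that the coefficient of $t^j$ maps $L_p$ to $\wt L_{p+s-j}$. Moreover $\Xi(0)$ is a holomorphic isomorphism which carries $e$ to $\wt e$, so that $\mathbf c=\wt{\mathbf c}$. If $\wt\vp=\vp$ and the given homomorphisms are trace-free, we can take $\Xi(t)$ trace-free.
\end{lemma}

\begin{proof}
Lemma \ref{lem:families} gives a family with $\Xi(0)\neq0$. Give $t$ degree $1$, and maps $L_p\to\wt L_{p+d}$ degree $d$, modulo $3$. The equations have degree zero, so we can replace $\Xi$ by a homogeneous component which is non-zero at $t=0$. At $t=0$ the equations say that $\Xi(0)$ is holomorphic and $\Xi(0)e=\wt e\,\Xi(0)$. At a point where $\mathbf c\neq0$ and $\Xi(0)\neq0$, all three components of $\Xi(0)$ are therefore non-zero. So the holomorphic function $\det\Xi(0)$ is a non-zero constant.
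\end{proof}

\begin{lemma}\label{lem:CP2full}
A minimal immersion $\vp:M\to\CP^2$ of genus at least two which is not superminimal has full monodromy.
\end{lemma}

\begin{proof}
Suppose not. For each $\la\in S^1$, the closure of the monodromy in $\SU(3)$ then has an identity component which is reducible on $\C^3$ or conjugate to $\mathrm{SO}(3)$. There are only countably many finite unbranched covers of $M$. On one of them, Lemma \ref{lem:cyclic} therefore applies either with $\wt\vp=\ov\vp$, or with $\wt\vp=\vp$ and $\Xi$ trace-free.

The first case gives $\mathbf c=-\mathbf c$, which is impossible. In the second, $s\neq0$, since otherwise $\Xi(0)$ would be scalar. So $\Xi(0)$ permutes the three arrows cyclically, and they all vanish at each zero of $\mathbf c$. As the genus is at least two, $\mathbf c$ has a zero, and $\vp$ is not an immersion there.
\end{proof}

A hidden symmetry is not excluded here, but \eqref{balance} is strong enough to deal with it.

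\begin{theorem}\label{th:CP2}
Let $\vp:M\to\CP^2$ be a minimal immersion of a compact oriented surface of genus at least two which is not superminimal. Then every minimal immersion $\psi:M\to\CP^2$ with the same induced metric is obtained from one of finitely many associates of $\vp$ by an isometry of $\CP^2$. In particular, the metric determines the K\"ahler angle $\alpha$ up to the substitution $\alpha\mapsto\pi-\alpha$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:CP2full} and Proposition \ref{prop:key}, we may replace $\vp$ by an associate so that $\chi^\psi=\chi^\vp$. Then $\psi$ is not superminimal. If $\Omega(\vp)=\{\pm1\}$, Theorem \ref{th:main} applies. So assume that $\Omega(\vp)$ is larger.

\emph{Reduction to four surfaces.} Every automorphism of $\mathfrak{su}(3)$ is inner up to complex conjugation. Conjugate some of the surfaces $\vp^\om,\psi^\om$ in \eqref{balance} so that, for uncountably many $\la$, all the gauge transformations there are inner. They lift to $\SU(3)$ on the cover of $M$ with group $H_1(M,\Z/3)$, to which we now pass. By Lemma \ref{lem:cyclic}, all these surfaces have the same cubic differential as $\vp$.

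It follows that $\Omega(\vp)=\{\pm1,\pm\ii\}$, that $\vp^\ii$ has been conjugated, and that exactly one of $\psi,\psi^\ii$ has been conjugated. The terms for $\om$ and $-\om$ in \eqref{balance} are equal, by \S\ref{subsec:symmetric}. We are left with four surfaces: number $1$ is $\vp$, number $2$ is the conjugate of $\vp^\ii$, and numbers $3,4$ come from $\psi$. They have the same metric and cubic differential, and
$$
K_2=-K_1,\qquad K_4=-K_3 .
$$
By the congruence theorem quoted above, it suffices to show that $K_3=K_1$ or $K_4=K_1$. The finiteness assertion then follows from that in Theorem \ref{th:main}, since $\Omega(\vp)$ is finite.

Let $\Xi_j(t)$ be the family from Lemma \ref{lem:cyclic} for the $j$th surface, with $\Xi_1=I$. Use $\Xi_j(0)$ to identify its diagram with that of $\vp$. The $j$th surface then corresponds to a vertex $L_{v_j}$, with $v_1=0$, and its Hermitian metric on $L_p$ is $\exp(g_{j,p})$ times that of $\vp$. Put $B_j=e_{v_j}+e_{v_j-1}$, and let $\epsilon_1=\epsilon_2=1$, $\epsilon_3=\epsilon_4=-1$. Equation \eqref{balance} becomes
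\begin{equation}\label{four}
\sum_{j=1}^4\epsilon_j\,\Xi_j^{-1}B_j\Xi_j=0 .
\end{equation}
For generic $t$, the parallel homomorphisms are unique up to scalars. So, by Lemma \ref{lem:families}, each term extends meromorphically to $t\in\C$, and \eqref{four} holds near $t=0$.

\emph{Expansion at $t=0$.} Away from the zeros of $\mathbf c$, choose $z$ with $\mathbf c=dz^3$, and holomorphic frames $f_p$ of $L_p$ with $ef_p=f_{p+1}$. Write $\Xi_j=I+tX_j+t^2Y_j+\cdots$, where $X_jf_{p+1}=x_{j,p}f_p$ and $Y_jf_p=y_{j,p}f_{p+1}$. The first non-trivial terms of the equations for $\Xi_j$ are
\begin{equation}\label{xeq}
x_{j,p}-x_{j,p-1}=\pa_zg_{j,p},\qquad \pa_{\zbar}x_{j,p}=|e_p|_j^2-|e_p|_1^2,
\end{equation}
where $|\cdot|_j$ is the norm of the $j$th surface. Also
$$
\Xi_j^{-1}B_j\Xi_j=B_j+t[B_j,X_j]+t^2\bigl([B_j,Y_j]-X_j[B_j,X_j]\bigr)+\cdots .
$$
The constant term of \eqref{four} shows that, after renumbering $3$ and $4$ if necessary, $v_3=0$ and $v_4=v_2$.

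We have $[e_p,X_j]=x_{j,p}(\pi_{L_{p+1}}-\pi_{L_p})$. So the linear term of \eqref{four} says that the three sums
$$
\eta_p=\sum_{j\,:\,p\neq v_j+1}\epsilon_jx_{j,p}\qquad(p=0,1,2)
$$
are equal. Put $\delta=\frac12(K_1-K_3)$. By \eqref{xeq}, $\pa_{\zbar}(\eta_0,\eta_1,\eta_2)$ equals $(2\delta,-\delta,-\delta)$ if $v_2=1$, and $(\delta,\delta,-2\delta)$ if $v_2=2$. In either case $K_3=K_1$, as required.

\emph{The case $v_2=0$.} Now $B_j=e_0+e_2$ for all $j$. The sum $\eta_1$ is empty, so $\eta_0=\eta_2=0$. Omitting the index $j$, the operator $[B,Y]-X[B,X]$ sends
$$
f_0\mapsto\bigl(-y_1-x_2(x_2-x_0)\bigr)f_2,\qquad f_1\mapsto(y_1-x_0^2)f_0 .
$$
The sum of these two entries is $-\frac14\{(x_0+x_2)^2+3(x_0-x_2)^2\}$. Put $S_j=x_{j,0}+x_{j,2}$ and $g_j=g_{j,0}$, so that $S_1=g_1=0$. By \eqref{xeq} and the equality of the induced metrics,
$$
\pa_{\zbar}S_j=0,\qquad x_{j,0}-x_{j,2}=\pa_zg_j,\qquad \pa_z\pa_{\zbar}g_j=K_j-K_1 .
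$$
The linear and quadratic terms of \eqref{four} give
$$
S_2=S_3+S_4,\qquad \pa_zg_2=\pa_zg_3+\pa_zg_4,\qquad \sum_j\epsilon_j\bigl(S_j^2+3(\pa_zg_j)^2\bigr)=0 .
$$
Hence $3\,\pa_zg_3\,\pa_zg_4=-S_3S_4$. The functions $g_3,g_4$ are real and smooth on all of $M$, so $q=\pa_zg_3\,\pa_zg_4\,dz^2$ is a holomorphic quadratic differential on $M$.

Suppose that $K_3\not\equiv K_1$ and $K_4\not\equiv K_1$. By analyticity, the Laplacians of $g_3$ and $g_4$ are non-zero on a dense open set, so $q\neq0$. The equation $\pa_{\zbar}q=0$ reads
$$
(K_3-K_1)\,\pa_zg_4+(K_4-K_1)\,\pa_zg_3=0 .
$$
Thus, off its finitely many zeros, $q$ is a real multiple of $(\pa_zg_3)^2dz^2$. A maximum point of $g_3$ is an isolated critical point, around which $\pa_zg_3$ has winding number $-1$. So $q$ has winding number $-2$ there. This is impossible for a holomorphic differential, and the proof is complete.
\end{proof}

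\end{document}
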